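\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\clsp}{\overline{\operatorname{span}}\,}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\title[Projective limits and coactions]
{Projective limits of locally compact groups and crossed products by coactions}
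\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L55; Secondary: 46L05, 22D25}
\keywords{$C^*$-algebra, coaction, crossed product, projective limit,
Fourier algebra, $k$-graph}

\begin{document}

\begin{abstract}
Let $G$ be the projective limit of a sequence of locally compact groups
$G_n$ under arbitrary continuous homomorphisms, and let the $G_n$ coact
compatibly on a nonzero $C^*$-algebra $A$. We prove that the crossed
products have a nonzero direct limit, with respect to nondegenerate
homomorphisms into multiplier algebras, if and only if $G$ is locally
compact. In that case the coactions come from a unique coaction of $G$,
and the direct limit is its crossed product. Pask, Quigg and Sims
obtained the latter conclusion for surjections of finite groups.

For proper homomorphisms we allow any directed index set, and the limit
is an ordinary inductive limit. Without properness this extension is
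false. We apply our results to coverings of $k$-graphs with infinite
fibres.
\end{abstract}

\maketitle

\section{Introduction}

This article determines when crossed products by coactions are
continuous along a projective sequence of locally compact groups. The
answer depends only on the topology of the limit group.

A continuous homomorphism of locally compact groups carries coactions
of its domain to coactions of its codomain, and induces a map of crossed
products in the opposite direction. So compatible coactions $\delta^n$
of a projective sequence $(G_n)$ on a $C^*$-algebra $A$ produce an
inductive sequence of crossed products. Motivated by the coverings of
$k$-graphs studied in \cite{PQR,KPS}, Pask, Quigg and Sims treated
finite groups $G_n$ with surjective connecting maps. They used Landstad
duality to construct a coaction $\delta$ of $G=\varprojlim G_n$ with
\[
A\times_\delta G\cong\varinjlim(A\times_{\delta^n}G_n)
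\]
\cite[Theorem~3.1]{PQS}. We know of no later extension of their theorem.
At the level of groups there are two older relatives: Kaplan's duality
between direct and inverse sequences of locally compact abelian groups
\cite{Kap}, and Greene's continuity theorems for measure algebras and
group von Neumann algebras along proper surjections \cite{Gre}.

Passing from finite groups to surjections with compact kernels is not
hard (see Lemma~\ref{lem:kernels}). Beyond that point there are two
obstacles. If the connecting maps are not proper, each crossed product
maps only into the multiplier algebra of the next. There is then no
inductive limit to which Landstad duality could be applied, and the
existence of a limit is part of the problem. If the connecting maps are
not surjective, one has to move coactions from a group $L$ to a closed
subgroup $H$. This cannot be done by shrinking codomains, because
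$C^*(H)\to M(C^*(L))$ need not be injective \cite{BV}.

Section~\ref{sec:prelim} fixes our conventions, and in
Section~\ref{sec:cont} we overcome both obstacles.
Theorem~\ref{thm:main} constructs $\delta$ and identifies
$A\times_\delta G$ with the direct limit for every projective sequence
whose limit is locally compact, and for every projective system with
proper connecting maps. The coactions are arbitrary full coactions, and
we assume no amenability or separability. The main step is
Proposition~\ref{prop:intersection}: a coaction which is inflated from
each member of a decreasing net of closed subgroups is inflated from
their intersection. Example~\ref{eg:uncountable} shows that the theorem
fails for general directed systems.

Section~\ref{sec:converse} contains the converse. By
Theorem~\ref{thm:converse}, if a sequence of crossed products as above
has a nonzero direct limit, then $G$ is locally compact. For normal
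coactions the word ``nonzero'' can be omitted, and
Example~\ref{eg:Kazhdan} shows that in general it cannot. This existence
question is a counterpart for coactions of the one that Grundling and
Neeb study for singular actions \cite{GN}.

Finally, in Section~\ref{sec:graphs} we return to $k$-graphs. We remove
the finite-index hypothesis of \cite[Section~4]{PQS}, and decide exactly
which chains of normal subgroups give skew-products whose $C^*$-algebras
have a direct limit.

\section{Preliminaries}\label{sec:prelim}

Groups are Hausdorff, homomorphisms of groups are continuous, Haar
measures are left invariant, and $\otimes$ is the minimal tensor
product. We put $\N=\{1,2,\dots\}$. A proper homomorphism $G\to L$ of
locally compact groups has compact kernel $N$ and closed range, and its
range is topologically isomorphic to $G/N$.

\subsection{Morphisms and direct limits}
A \emph{morphism} from a $C^*$-algebra $B$ to a $C^*$-algebra $D$ is a
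nondegenerate homomorphism $B\to M(D)$. We extend morphisms to
multiplier algebras without comment. Let $(B_i,J_{ji})$ be an inductive
system of morphisms. A \emph{cocone} into $D$ is a family of morphisms
$\rho_i:B_i\to M(D)$ with $\rho_j\circ J_{ji}=\rho_i$ for $i\le j$. A
\emph{direct limit} is a cocone $(K_i)$ into some $B$ such that every
cocone equals $(\rho\circ K_i)$ for a unique morphism $\rho$.

If a morphism $\phi:B\to M(D)$ has an inverse $\psi$, then
$\phi(B)=\phi(\psi(D)B)=D\phi(B)=D$. So direct limits are unique up to
isomorphism of $C^*$-algebras. When $J_{ji}(B_i)\subset B_j$ for all
$i\le j$, the ordinary inductive limit is a direct limit. We allow the
zero algebra, noting that it has no morphism to a nonzero algebra.

\subsection{Fourier algebras}
Let $G$ be a locally compact group, $u:G\to M(C^*(G))$ the canonical
map, and $\lambda$ the left regular representation. We use the following
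facts from \cite{Eym}. The dual $B(G)$ of $C^*(G)$ is a Banach algebra
of functions on $G$. The coefficients of $\lambda$ form a closed ideal
$A(G)$, on which inversion acts isometrically and translations act
isometrically and continuously. The ideal $A_c(G):=A(G)\cap C_c(G)$ is
dense in $A(G)$, and each element of $C_c(G)$ is a uniform limit of
elements of $A_c(G)$ supported in a fixed compact set. We also need
\emph{Herz's restriction theorem} \cite{Herz}: $A(G)|_H=A(H)$ for every
closed subgroup $H$.

\subsection{Coactions and crossed products}
Our reference is \cite[Appendix~A]{EKQR}. Let $\delta_G$ be the
integrated form of $s\mapsto u(s)\otimes u(s)$. A \emph{coaction} of $G$
on $A$ is an injective morphism $\delta:A\to M(A\otimes C^*(G))$ with
\[
(\delta\otimes\id)\circ\delta=(\id\otimes\delta_G)\circ\delta,
\qquad
\clsp\delta(A)(1\otimes C^*(G))=A\otimes C^*(G).
\]
These are the \emph{coaction identity} and the \emph{nondegeneracy
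condition}. The formula $f\cdot a:=(\id\otimes f)(\delta(a))$ makes $A$
a unital Banach $B(G)$-module in which $A(G)\cdot A$ has dense span. We
often use that the slice maps $\id\otimes f$, $f\in B(G)$, separate the
points of $M(D\otimes C^*(G))$.

Let $w_G\in M(C_0(G)\otimes C^*(G))$ be the function $u$. Morphisms
$\pi:A\to M(D)$ and $\mu:C_0(G)\to M(D)$ form a \emph{covariant pair} if
\[
(\pi\otimes\id)(\delta(a))
=\Ad(\mu\otimes\id)(w_G)(\pi(a)\otimes1)\qquad(a\in A).
\]
The crossed product $A\times_\delta G=\clsp j_A(A)j_G(C_0(G))$ comes with
a covariant pair $(j_A,j_G)$, and its morphisms $\pi\times\mu$ correspond
bijectively to covariant pairs. With $M$ denoting multiplication
operators, the regular representation
$((\id\otimes\lambda)\circ\delta)\times(1\otimes M)$ is an injective
morphism to $A\otimes\KK(L^2(G))$. In particular $A\times_\delta G\ne0$
if $A\neq0$. The \emph{dual action} is the continuous action
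$\widehat\delta_s=j_A\times(j_G\circ\rt_s)$, where $\rt_sf(t)=f(ts)$. We
call $\delta$ \emph{normal} if $j_A$ is injective, or equivalently if
$A(G)\cdot a\ne\{0\}$ for all $a\ne0$. Coactions of amenable groups are
normal.

\subsection{Change of group}
A homomorphism $\phi:G\to L$ of locally compact groups induces morphisms
$\phi:C^*(G)\to M(C^*(L))$ and $\phi^*:C_0(L)\to M(C_0(G))$. If $\delta$
is a coaction of $G$, then $\phi_*\delta:=(\id\otimes\phi)\circ\delta$ is
a coaction of $L$ \cite{EKQR}, for which $f\in B(L)$ acts as
$f\circ\phi$ does for $\delta$. Since
$(\id\otimes\phi)(w_G)=(\phi^*\otimes\id)(w_L)$, the pair
$(\pi,\mu\circ\phi^*)$ is covariant for $\phi_*\delta$ whenever
$(\pi,\mu)$ is covariant for $\delta$. So there is a morphism
\[
J_\phi:=j_A\times(j_G\circ\phi^*):
A\times_{\phi_*\delta}L\to M(A\times_\delta G).
\]
It takes values in $A\times_\delta G$ if $\phi$ is proper. Checking on
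generators gives
\begin{equation}\label{eq:dual}
J_\phi\circ\widehat{\phi_*\delta}_{\phi(s)}
=\widehat\delta_s\circ J_\phi\qquad(s\in G).
\end{equation}

Call a family of homomorphisms $\phi_i:G\to L_i$ \emph{determining} if
the closed span of $\bigcup_iB(L_i)\circ\phi_i$ in $B(G)$ contains
$A(G)$.

\begin{lem}\label{lem:determining}
Let $(\phi_i)$ be determining, and let $\delta$ be a coaction of $G$ on
$A$.
\begin{enumerate}
\item The coactions $(\phi_i)_*\delta$ determine $\delta$.
\item A pair of morphisms $(\pi,\mu)$ is covariant for $\delta$ if each
$(\pi,\mu\circ\phi_i^*)$ is covariant for $(\phi_i)_*\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
For (ii), let $W=(\mu\otimes\id)(w_G)$, and put
$f\bullet x=(\id\otimes f)(W(x\otimes1)W^*)$ for $f\in B(G)$ and
$x\in M(D)$. This is a Banach module structure because
$(\id\otimes\delta_G)(W)=W_{12}W_{13}$. Covariance means that
$\pi(f\cdot a)=f\bullet\pi(a)$ for all $f\in B(G)$ and $a\in A$. By
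hypothesis this holds for $f\in B(L_i)\circ\phi_i$, and hence for
$f\in A(G)$. For $g\in B(G)$ and $f\in A(G)$ we therefore have
\[
\pi(g\cdot(f\cdot a))=(gf)\bullet\pi(a)=g\bullet\pi(f\cdot a).
\]
As $A(G)\cdot A$ has dense span, (ii) follows. For (i), repeat the
argument with $\pi=\id_A$ and with $\bullet$ the module structure of a
second coaction.
\end{proof}

If $\iota:H\to L$ is the inclusion of a closed subgroup, we say that a
coaction of $L$ is \emph{inflated from} $H$ if it equals $\iota_*\eps$
for a coaction $\eps$ of $H$. By Herz's theorem and
Lemma~\ref{lem:determining}(i), $\eps$ is then unique.

\section{Continuity of crossed products}\label{sec:cont}

Here we construct the limit coaction and identify its crossed product.
The following data are fixed in this section and the next.

\begin{ntn}\label{ntn:system}
Let $I$ be a directed set, and let $q_{ij}:G_j\to G_i$ $(i\le j)$ be a
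projective system of locally compact groups over $I$. Let
$G=\varprojlim G_i$, with the projective limit topology and canonical
maps $Q_i:G\to G_i$. Let $\delta^i$ be coactions of the $G_i$ on a
$C^*$-algebra $A$ which are \emph{compatible}, meaning that
$(q_{ij})_*\delta^j=\delta^i$ for $i\le j$. Put
\[
B_i:=A\times_{\delta^i}G_i,\qquad J_{ji}:=J_{q_{ij}}:B_i\to M(B_j).
\]
\end{ntn}

\begin{thm}\label{thm:main}
In the setting of Notation~\ref{ntn:system}, suppose that either
\begin{itemize}
\item[(S)] $I=\N$ and $G$ is locally compact; or
\item[(P)] every $q_{ij}$ is proper.
\end{itemize}
Then $G$ is locally compact, and:
\begin{enumerate}
\item there is a unique coaction $\delta$ of $G$ on $A$ such that
$(Q_i)_*\delta=\delta^i$ for all $i$; and
\item $A\times_\delta G$, with the morphisms $J_{Q_i}$, is a direct limit
of $(B_i,J_{ji})$.
\end{enumerate}
\end{thm}

\begin{rmk}
Under (P) we have $J_{ji}(B_i)\subset B_j$, so $A\times_\delta G$ is the
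ordinary inductive limit, and
$K_*(A\times_\delta G)\cong\varinjlim K_*(B_i)$. Theorem~3.1 of
\cite{PQS} is the case in which $I=\N$, the $G_i$ are finite and the
$q_{ij}$ are surjective.
\end{rmk}

Our plan is to shrink the $G_i$, carrying the coactions along, until the
connecting maps have dense range. Local compactness of $G$ will then
force them to be eventually surjective with compact kernels. To shrink
the groups we must pass to intersections of subgroups, so we study these
first.

Let $L$ be a locally compact group, let $(H_i)$ be a decreasing net of
closed subgroups, and put $H=H_\infty=\bigcap_iH_i$. Fix a nonnegative
$f_0\in C_c(L)$ with $f_0(e)>0$. For each $i$, including $i=\infty$, let
$m_i$ be the Haar measure of $H_i$ with $\int f_0\,dm_i=1$, viewed as a
measure on $L$. Define
\[
d_i(t)=\int f_0(st)\,dm_i(s),\qquad
[F]_i=\int F(s)\otimes u(s)\,dm_i(s)\in A\otimes C^*(H_i)
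\]
for $t\in L$ and $F\in C_c(L,A)$. The modular function of $H_i$ is
$1/d_i|_{H_i}$. Part~(i) of the next lemma is a case of the continuous
choice of Haar measures \cite{Gli}, and part~(ii) is a version with
coefficients of Fell's continuity of induction \cite{Fell}.

\begin{lem}\label{lem:Fell}
\begin{enumerate}
\item The $m_i$ are uniformly bounded on each compact set, and
$\int\Phi\,dm_i\to\int\Phi\,dm_\infty$ in norm for every Banach space $E$
and $\Phi\in C_c(L,E)$. In particular $d_i\to d_\infty$ uniformly on
compact sets.
\item For $F\in C_c(L,A)$ we have
$\|[F]_\infty\|\le\liminf_i\|[F]_i\|$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose $c>0$ and an open neighbourhood $V$ of $e$ with $f_0\ge c$ on
$V^{-1}V$. If $xV$ contains some $h\in H_i$, then $xV\subset hV^{-1}V$.
So $m_i(xV)\le1/c$ for all $x$ and $i$. This gives the uniform bound, so
the net $(m_i)$ is vaguely relatively compact. Any cluster point is
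supported in $H$, is left $H$-invariant and gives $f_0$ integral $1$, so
it equals $m_\infty$. This proves convergence for scalar $\Phi$. The
general case follows by approximating $\Phi$ uniformly, within a fixed
compact support, by elements of $C_c(L)\odot E$. Taking $E=C(Y)$ with
$Y\subset L$ compact gives the last assertion.

(ii) Let $\pi$ and $U$ be faithful nondegenerate representations of $A$
and $C^*(H)$ on $\HH_\pi$ and $\HH_U$, and let $U^i$ be the
representation of $H_i$ induced from $U$. We use Rieffel's model of
$U^i$ (see \cite[Appendix~C]{RW}). In it, the space of $\pi\otimes U^i$
is the Hausdorff completion of $C_c(L)\odot\HH_\pi\odot\HH_U$ for
\[
\langle\xi,\eta\rangle_i=\int_H\gamma_i(t)\int
\langle(1\otimes U_t)\xi(st),\eta(s)\rangle\,dm_i(s)\,dm_\infty(t),
\]
where $\gamma_i=(\Delta_{H_i}/\Delta_H)^{1/2}=(d_\infty/d_i)^{1/2}$ on
$H$, and $H_i$ acts by left translation. With
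$T_i=(\pi\otimes U^i)([F]_i)$, the number $\langle T_i\xi,\eta\rangle_i$
is thus
\[
\int_H\gamma_i(t)\iint
\big\langle(\pi(F(r))\otimes U_t)\xi(r^{-1}st),\eta(s)\big\rangle
\,dm_i(r)\,dm_i(s)\,dm_\infty(t).
\]
The inner integrand belongs to $C_c(L\times L\times H)$, and
$\gamma_i\to1$ uniformly on compact subsets of $H$. So (i) gives
$\langle T_i\xi,\eta\rangle_i\to\langle T_\infty\xi,\eta\rangle_\infty$,
and likewise $\|\xi\|_i\to\|\xi\|_\infty$. Hence
$\|T_\infty\|\le\liminf\|T_i\|\le\liminf\|[F]_i\|$. Since $U^\infty$ is
equivalent to $U$, we have $\|T_\infty\|=\|[F]_\infty\|$.
\end{proof}

\begin{prop}\label{prop:intersection}
Let $(H_i)$ be a decreasing net of closed subgroups of a locally compact
group $L$. If a coaction $\delta$ of $L$ on $A$ is inflated from every
$H_i$, then it is inflated from $H=\bigcap_iH_i$.
\end{prop}

\begin{proof}
Write $\delta=(\iota_i)_*\eps^i$, where $\iota_i:H_i\to L$ is the
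inclusion. We use $\cdot$ for the module structure of $\delta$, and
$\cdot_i$ for that of $\eps^i$. The set
$A_0=\{g\cdot b:g\in A_c(L),\ b\in A\}$ has dense span in $A$. For
$f\in A_c(L)$, $a\in A_0$ and $s,t\in L$, put
\[
z_i(f)=\int f(s)u(s)\,dm_i(s),\qquad
f_s(t)=f(t^{-1}s),\qquad F_{a,f}(s)=f_s\cdot a.
\]
The elements $z_i(f)$ are dense in $C^*(H_i)$. For $g\in A_c(L)$ the map
$s\mapsto f_sg$ lies in $C_c(L,A(L))$, so $F_{a,f}\in C_c(L,A)$.

\emph{Step 1: a formula for $\eps^i$.} Let $h\in B(H_i)$, where
$i=\infty$ is allowed, and let $k\in B(H_i)$ be the functional
$x\mapsto h(xz_i(f))$. For $t\in H_i$ we have
$k(t)=\int h(ts)f(s)\,dm_i(s)=\int h(s)f_s(t)\,dm_i(s)$. So for
$g\in A_c(L)$,
\begin{equation}\label{eq:Bochner}
k\,g|_{H_i}=\int h(s)\,(f_sg)|_{H_i}\,dm_i(s),
\end{equation}
the integral converging in $B(H_i)$. For $i\neq\infty$ and $a=g\cdot b$
it follows that
\begin{equation}\label{eq:formula}
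\eps^i(a)(1\otimes z_i(f))=[F_{a,f}]_i.
\end{equation}
Indeed, $\id\otimes h$ sends the left side to $(kg|_{H_i})\cdot_ib$, and
the right side to $\int h(s)(f_sg)|_{H_i}\cdot_ib\,dm_i(s)$. The point of
\eqref{eq:formula} is that $F_{a,f}$ is independent of $i$.

\emph{Step 2: passing to the limit.} Let $\MM$ be the quotient of the
$C^*$-product $\prod_{i\ne\infty}M(A\otimes C^*(H_i))$ by the ideal of
nets tending to $0$ in norm. Let $[F]\in\MM$ be the class of $([F]_i)_i$,
and let $\EE$ be the closure of $\{[F]:F\in C_c(L,A)\}$. We have
$[F]_i[F']_i=[F*_iF']_i$ and $[F]_i^*=[F^{*_i}]_i$, where for $s\in L$,
\[
(F*_iF')(s)=\int F(r)F'(r^{-1}s)\,dm_i(r),\qquad
F^{*_i}(s)=d_i(s)F(s^{-1})^*.
\]
By Lemma~\ref{lem:Fell}(i), these functions converge uniformly, with
supports in a fixed compact set, to $F*_\infty F'$ and $F^{*_\infty}$.
Since $\|[F]_i\|\le m_i(\supp F)\sup_s\|F(s)\|$, we obtain
$[F][F']=[F*_\infty F']$ and $[F]^*=[F^{*_\infty}]$. So $\EE$ is a
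$C^*$-algebra, and by Lemma~\ref{lem:Fell}(ii) there is a surjective
homomorphism
\[
\Theta:\EE\to A\otimes C^*(H),\qquad\Theta([F])=[F]_\infty.
\]

The $\eps^i$ induce a homomorphism $\tilde\eps:A\to\MM$. The elements
$[fb]$ with $f\in A_c(L)$ and $b\in A$ have dense span in $\EE$, and
\eqref{eq:formula} gives $\tilde\eps(a)[fb]=[F_{a,f}b]$ for $a\in A_0$.
Thus $\tilde\eps(A)\EE\subset\EE$, and taking adjoints gives
$\EE\tilde\eps(A)\subset\EE$. Composing the resulting map $A\to M(\EE)$
with $\Theta$, we get a homomorphism $\eps:A\to M(A\otimes C^*(H))$ with
$\eps(a)(b\otimes z_\infty(f))=[F_{a,f}]_\infty(b\otimes1)$. As $b$ is
arbitrary,
\begin{equation}\label{eq:limit}
\eps(a)(1\otimes z_\infty(f))=[F_{a,f}]_\infty
\qquad(a\in A_0,\ f\in A_c(L)).
\end{equation}

\emph{Step 3: nondegeneracy.} By \eqref{eq:limit}, the space
$X=\clsp\eps(A)(1\otimes C^*(H))$ lies in $A\otimes C^*(H)$. For the
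reverse inclusion we average, in the manner of Katayama's nondegeneracy
criterion \cite{Kat}. Let $a=h\cdot b$ with $h\in A_c(L)$, and let
$f,g\in A_c(L)$. Put $g^r(t)=g(tr)$ and $f^r(t)=f(r^{-1}t)$. The map
$(r,s)\mapsto g^r(f^r)_sh$ lies in $C_c(L\times L,A(L))$, and for Haar
measure on $L$,
\[
\int_Lg^r(t)(f^r)_s(t)\,dr=\int_Lg(tr)f((tr)^{-1}s)\,dr=(g*f)(s)
\]
for every $t$. Hence $\int_LF_{g^r\cdot a,f^r}(s)\,dr=(g*f)(s)a$.
Fubini's theorem and \eqref{eq:limit} now give
\[
a\otimes z_\infty(g*f)=\int_L[F_{g^r\cdot a,f^r}]_\infty\,dr\in X.
\]
These elements have dense span, so $X=A\otimes C^*(H)$. In particular
$\eps$ is a morphism.

\emph{Step 4: $\eps$ inflates to $\delta$.} Apply $\id\otimes\iota_i$ to
\eqref{eq:formula} and multiply by $1\otimes y$, where $y\in C^*(L)$:
\[
\delta(a)\Big(1\otimes\int f(s)u(s)y\,dm_i(s)\Big)
=\int F_{a,f}(s)\otimes u(s)y\,dm_i(s).
\]
By Lemma~\ref{lem:Fell}(i) this also holds for $i=\infty$. Comparing with
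\eqref{eq:limit}, we see that $\delta(a)$ and
$(\id\otimes\iota_\infty)(\eps(a))$ have the same product with each
$1\otimes\iota_\infty(z_\infty(f))y$. As $\iota_\infty$ is nondegenerate,
$(\id\otimes\iota_\infty)\circ\eps=\delta$. In particular $\eps$ is
injective.

\emph{Step 5: the coaction identity.} For $k\in B(H)$ and $a\in A$ put
$k\star a=(\id\otimes k)(\eps(a))$. The functionals
$k:x\mapsto h(xz_\infty(f))$, with $h\in B(H)$ and $f\in A_c(L)$, are
dense in $B(H)$. So Step~3 shows that $B(H)\star A\subset A$. By Step~4,
$g|_H\star b=g\cdot b$ for $g\in B(L)$. For $k$ of the above form and
$g\in A_c(L)$, slicing \eqref{eq:limit} by $h$ and using
\eqref{eq:Bochner} gives
\[
k\star(g|_H\star b)=\int h(s)\,(f_sg)|_H\star b\,dm_\infty(s)
=(kg|_H)\star b.
\]
By continuity and Herz's theorem, $k\star(g\star b)=(kg)\star b$ for all
$k\in B(H)$ and $g\in A(H)$. If $k,k'\in B(H)$ and $a=g\star b$ with
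$g\in A(H)$, then
\[
k\star(k'\star a)=(kk'g)\star b=(kk')\star a.
\]
Such $a$ have dense span, so the outer terms agree for all $a\in A$. They
are the slices by $\id\otimes k\otimes k'$ of the two sides of the
coaction identity, so $\eps$ is a coaction.
\end{proof}

We return to Notation~\ref{ntn:system}. The next result uses neither (S)
nor (P).

\begin{cor}\label{cor:dense}
There are closed subgroups $H_i\subset G_i$ with
$\overline{q_{ij}(H_j)}=H_i$ for all $i\le j$, and compatible coactions
$\eps^i$ of the $H_i$ which inflate to the $\delta^i$.
\end{cor}

\begin{proof}
Consider all families $(H_i)_{i\in I}$ of closed subgroups such that
$q_{ij}(H_j)\subset H_i$ and each $\delta^i$ is inflated from $H_i$,
ordered by inclusion. The family $(G_i)$ is one of them. By
Proposition~\ref{prop:intersection}, the coordinatewise intersection of a
chain of such families is another. So Zorn's lemma provides a minimal
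family $(H_i)$. Let $\eps^i$ be the coaction of $H_i$ which inflates to
$\delta^i$. These coactions are unique, and hence compatible.

For $j\ge i$ we have $\delta^i=(q_{ij}|_{H_j})_*\eps^j$, so $\delta^i$ is
inflated from $\overline{q_{ij}(H_j)}$. These subgroups decrease with
$j$. By Proposition~\ref{prop:intersection} again, $\delta^i$ is inflated
from $H_i':=\bigcap_{j\ge i}\overline{q_{ij}(H_j)}$. For $k\ge i$,
\[
q_{ik}(H_k')\subset\bigcap_{j\ge k}\overline{q_{ij}(H_j)}=H_i'.
\]
Minimality now forces $H_i'=H_i$ for all $i$.
\end{proof}

Hypotheses (S) and (P) enter only through the following lemma. Its second
and third parts are forms of the Mittag-Leffler theorem and of
Kolmogorov's extension theorem.

\begin{lem}\label{lem:topology}
Suppose that \textup{(S)} or \textup{(P)} holds.
\begin{enumerate}
\item The group $G$ is locally compact, there is $i_0$ such that $Q_i$ is
proper for $i\ge i_0$, and the family $(Q_i)$ is determining.
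\item If $X_i\subset G_i$ are closed sets with
$\overline{q_{ij}(X_j)}=X_i$ for $i\le j$, then $Q_i(\varprojlim X_j)$ is
dense in $X_i$ for all $i$, and equals $X_i$ for $i\ge i_0$.
\item If $\mu_i:C_0(G_i)\to M(D)$ are morphisms with
$\mu_j\circ q_{ij}^*=\mu_i$, there is a unique morphism
$\mu:C_0(G)\to M(D)$ with $\mu\circ Q_i^*=\mu_i$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Under (P), $Q_i^{-1}(C)=\varprojlim_{j\ge i}q_{ij}^{-1}(C)$ is compact
for compact $C$. So $G$ is locally compact in both cases. By definition
of the topology of $G$, there are $i_0$ and a compact neighbourhood $V$
of $e$ in $G_{i_0}$ with $Q_{i_0}^{-1}(V)$ compact. If $C\subset G_{i_0}$
is compact, finitely many sets $Q_{i_0}(s)V$ with $s\in G$ cover
$C\cap\overline{Q_{i_0}(G)}$, and the corresponding sets
$sQ_{i_0}^{-1}(V)$ cover $Q_{i_0}^{-1}(C)$. So $Q_{i_0}$ is proper, and
hence so is $Q_i$ for $i\ge i_0$.

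For $i\ge i_0$ let $N_i=\ker Q_i$. These compact normal subgroups
eventually lie in any neighbourhood of $e$, so the union of the subspaces
$L^2(G/N_i)$ is dense in $L^2(G)$. The coefficients of $\lambda$ on
$L^2(G/N_i)$ lie in $A(Q_i(G))\circ Q_i$, which is $A(G_i)\circ Q_i$ by
Herz's theorem. So $(Q_i)$ is determining.

(ii) Under (P), $q_{ij}(X_j)=X_i$. For $x\in X_i$ the sets
$X_j\cap q_{ij}^{-1}(x)$ are then compact and nonempty, so their
projective limit is nonempty. Under (S), let $O$ be a nonempty relatively
open subset of $X_i$. Using density, choose recursively compact sets
$C_j\subset X_j$ $(j\ge i)$, each with nonempty interior in $X_j$, such
that $C_i\subset O$ and $q_{j,j+1}(C_{j+1})\subset C_j$. Then
$\varprojlim C_j$ is nonempty and $Q_i$ maps it into $O$. The last
assertion holds because proper maps are closed.

(iii) Write $\ker\mu_i=C_0(G_i\setminus X_i)$ with $X_i$ closed. A
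function in $C_b(G_j)$ is annihilated by $\mu_j$ exactly when it vanishes
on $X_j$. So $X_i=\overline{q_{ij}(X_j)}$, and (ii) gives
$X_i\subset Q_i(G)$ for $i\ge i_0$. For such $i$ we may therefore define a
homomorphism $\nu_i$ on $E_i:=Q_i^*(C_0(G_i))\subset C_0(G)$ by
$\nu_i(f\circ Q_i)=\mu_i(f)$.

Let $j\ge i\ge i_0$ and $f\in C_0(G_i)$. The restriction of
$f\circ q_{ij}$ to the closed set $Q_j(G)$ vanishes at infinity, so it
extends to some $g\in C_0(G_j)$. Then $f\circ Q_i=g\circ Q_j$ and
$\mu_i(f)=\mu_j(f\circ q_{ij})=\mu_j(g)$. So $E_i\subset E_j$, and $\nu_j$
extends $\nu_i$. By the Stone--Weierstrass theorem $\bigcup E_i$ is dense
in $C_0(G)$, so the $\nu_i$ have a unique common extension $\mu$. It is
nondegenerate because $\mu_{i_0}$ is. The identity $\mu\circ Q_i^*=\mu_i$
holds for $i\ge i_0$, and hence for all $i$.
\end{proof}

\begin{lem}\label{lem:kernels}
Let $(N_i)$ be a decreasing net of compact normal subgroups of a locally
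compact group $H$ with trivial intersection, and let $R_i:H\to H/N_i$ be
the quotient maps. For compatible coactions $\eps^i$ of the $H/N_i$ on
$A$, there is a coaction $\eps$ of $H$ with $(R_i)_*\eps=\eps^i$ for all
$i$.
\end{lem}

\begin{proof}
The averages $p_i=\int_{N_i}u(n)\,dn$ are central projections in
$M(C^*(H))$. By compactness the $N_i$ eventually lie in any neighbourhood
of $e$, so the $p_i$ increase strictly to $1$. A representation of $H$ is
trivial on $N_i$ exactly when it sends $p_i$ to $1$. So $R_i$ annihilates
$1-p_i$ and maps $p_iC^*(H)$ isomorphically onto $C^*(H/N_i)$.

Let $x_i(a)$ be the unique element of $(1\otimes p_i)M(A\otimes C^*(H))$
which $\id\otimes R_i$ sends to $\eps^i(a)$. Compatibility says that
$(1\otimes p_i)x_j(a)=x_i(a)$ for $i\le j$. The bounded net $(x_i(a))$
therefore has a strict limit $\eps(a)$, and $\eps$ is a homomorphism with
$(1\otimes p_i)\eps(a)=x_i(a)$. Thus
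$(\id\otimes R_i)\circ\eps=\eps^i$, and $\eps$ is injective. The
nondegeneracy condition for $\eps^i$ gives
$\clsp\eps(A)(1\otimes p_iC^*(H))=A\otimes p_iC^*(H)$, and that for $\eps$
follows. The two sides of the coaction identity agree after applying
$\id\otimes R_i\otimes R_i$, and hence after multiplying by
$1\otimes p_i\otimes p_i$. These projections tend strictly to $1$, so the
two sides are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $H_i$ and $\eps^i$ from Corollary~\ref{cor:dense}, and let
$H=\varprojlim H_i$, a closed subgroup of $G$. By
Lemma~\ref{lem:topology}, $G$ is locally compact and $Q_i|_H:H\to H_i$ is
a proper surjection for $i\ge i_0$. The kernels of these maps decrease
and have trivial intersection. So Lemma~\ref{lem:kernels} gives a
coaction $\eps$ of $H$ with $(Q_i|_H)_*\eps=\eps^i$ for $i\ge i_0$. Its
inflation $\delta$ to $G$ satisfies $(Q_i)_*\delta=\delta^i$ for
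$i\ge i_0$, and hence for all $i$. Uniqueness follows from
Lemmas~\ref{lem:topology}(i) and~\ref{lem:determining}(i).

For (ii), note that the $J_{Q_i}$ form a cocone. Let $(\pi_i\times\mu_i)$
be any cocone. Then all the $\pi_i$ equal a single morphism $\pi$, and
$\mu_j\circ q_{ij}^*=\mu_i$. Take $\mu$ from
Lemma~\ref{lem:topology}(iii). The pair $(\pi,\mu)$ is covariant for
$\delta$ by Lemma~\ref{lem:determining}(ii), and
$(\pi\times\mu)\circ J_{Q_i}=\pi_i\times\mu_i$. These equations determine
$\pi$ and $\mu$, so the factorisation is unique.
\end{proof}

The algebra may vary along with the group.

\begin{cor}\label{cor:vary}
Let $(G_i,q_{ij})$ satisfy \textup{(S)} or \textup{(P)}. Let
$(A,\phi_i)$ be the inductive limit of nondegenerate homomorphisms
$\phi_{ji}:A_i\to A_j$, and let $\eps^i$ be coactions of the $G_i$ on the
$A_i$ such that
$((q_{ij})_*\eps^j)\circ\phi_{ji}=(\phi_{ji}\otimes\id)\circ\eps^i$. Then
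there is a unique coaction $\delta$ of $G$ on $A$ with
$((Q_i)_*\delta)\circ\phi_i=(\phi_i\otimes\id)\circ\eps^i$ for all $i$.
Moreover $A\times_\delta G$ is the direct limit of the
$A_i\times_{\eps^i}G_i$ under the morphisms
$(j_{A_j}\circ\phi_{ji})\times(j_{G_j}\circ q_{ij}^*)$.
\end{cor}

\begin{proof}
Define $\delta^i$ on $A$ by
$\delta^i\circ\phi_j=(\phi_j\otimes\id)\circ(q_{ij})_*\eps^j$ for
$j\ge i$. The coaction identity, the nondegeneracy condition and the
identity $1\cdot a=a$, which gives injectivity, all pass from the $A_j$
to $A$. So the $\delta^i$ are compatible coactions, and the condition on
$\delta$ says that $(Q_i)_*\delta=\delta^i$ for all $i$. A cocone for
either system of crossed products amounts to a morphism $\pi$ of $A$ and
compatible morphisms $\mu_i$ such that $(\pi\circ\phi_j,\mu_i)$ is
covariant for $(q_{ij})_*\eps^j$ whenever $i\le j$. Now apply
Theorem~\ref{thm:main}.
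\end{proof}

\begin{example}
An almost connected locally compact group $G$ is the projective limit of
its Lie quotients $G/N$ with $N$ compact, by the Gleason--Yamabe theorem.
This system satisfies (P). So coactions of $G$ correspond bijectively to
compatible families of coactions of these Lie groups, and
$A\times_\delta G$ is the inductive limit of their crossed products.
\end{example}

Systems of surjections with trivial limit go back to Higman and Stone
\cite{HS}. The following one shows that $\N$ cannot be replaced by an
arbitrary directed set in (S), even for surjections of countable abelian
groups.

\begin{example}\label{eg:uncountable}
Work modulo Lebesgue null sets. Let $I$ be the set of finite or countable
partitions of $[0,1]$ into sets of positive measure, directed by
refinement. Let $G_P=\bigoplus_{E\in P}\Z/2\Z$, with generators $[E]$,
and let $q_{PP'}$ send $[E']$ to $[E]$ when $E'\subset E$. Put
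$A=\KK(L^2[0,1])$ and
\[
W_P=\sum_{E\in P}\chi_E\otimes u([E]),\qquad
\delta^P(a)=W_P(a\otimes1)W_P^*.
\]
For $E,F\in P$ and $a\in\chi_EA\chi_F$ we have
$\delta^P(a)=a\otimes u([E]-[F])$. So $\delta^P$ is a coaction, and it is
nontrivial when $|P|>1$. These coactions are compatible because
$(\id\otimes q_{PP'})(W_{P'})=W_P$.

We claim that $G$ is trivial. Given $(g_P)\in G$, let $m(E)\in\Z/2\Z$ be
the coefficient of $[E]$ in $g_P$, which is the same for all $P\ni E$. If
$E$ is partitioned into countably many sets $F_k$ of positive measure,
then only finitely many $m(F_k)$ are nonzero, and their sum is $m(E)$.
Suppose that $m(E_0)=1$. Repeated bisection gives
$E_0\supset E_1\supset\cdots$, with the measure halved at each step, such
that $m(E_k)=1$ for all $k$. The sets $E_k\setminus E_{k+1}$ partition
$E_0$, and $m$ vanishes on each of them, a contradiction. So $G$ is
trivial. It is locally compact, but no coaction of $G$ induces the
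$\delta^P$.
\end{example}

\section{Local compactness}\label{sec:converse}

We now show that for sequences the hypothesis on $G$ in
Theorem~\ref{thm:main} is necessary.

\begin{thm}\label{thm:converse}
In the setting of Notation~\ref{ntn:system}, suppose that $I=\N$ and
$A\ne0$. The following are equivalent:
\begin{enumerate}
\item $G$ is locally compact;
\item the sequence $(A\times_{\delta^n}G_n)$ has a nonzero direct limit.
\end{enumerate}
If every $\delta^n$ is normal, for instance if every $G_n$ is amenable,
then these are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item the sequence $(A\times_{\delta^n}G_n)$ has a direct limit.
\end{enumerate}
\end{thm}

We shall see that an element of a direct limit is concentrated, up to a
small error, on a compact subset $C$ of $G$. The dual actions then show
that $C^{-1}C$ is a neighbourhood of $e$, as in the Steinhaus--Weil
theorem.

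\begin{lem}\label{lem:Weil}
If $I=\N$ and $(B_n)$ has a nonzero direct limit $(B,K_n)$, then $G$ is
locally compact.
\end{lem}

\begin{proof}
For $s=(s_n)\in G$, the morphisms $K_n\circ\widehat{\delta^n}_{s_n}$ form
a cocone by \eqref{eq:dual}. So there is a unique morphism $\alpha_s$ from
$B$ to $B$ with $\alpha_s\circ K_n=K_n\circ\widehat{\delta^n}_{s_n}$, and
$\alpha_e=\id$. Fix a positive $b\in B$ of norm one.

We claim that $s\mapsto\|b\alpha_s(b)\|$ is continuous. Let $Y\subset G$
be compact, and define $\beta_n:B_n\to C(Y,B_n)$ by
$\beta_n(x)(s)=\widehat{\delta^n}_{s_n}(x)$. This is the inclusion of the
constant functions followed by an automorphism, so it is nondegenerate.
Evaluation at points of $Y$ shows that the morphisms
$(\id\otimes K_n)\circ\beta_n$ form a cocone into $C(Y,B)$. Let $\beta$ be
the induced morphism on $B$. By uniqueness, $\beta$ followed by
evaluation at $s$ is $\alpha_s$. So $s\mapsto b\alpha_s(b)$ is the element
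$(1\otimes b)\beta(b)$ of $C(Y,B)$, and is continuous on $Y$. Now $G$ is
closed in a countable product of locally compact spaces, so it is
\v{C}ech-complete and hence a $k$-space \cite[Section~3.9]{Eng}.
Continuity on compact sets therefore implies continuity, and the claim
follows. Thus
\[
O:=\{s\in G:\|b\alpha_s(b)\|>1/2\}
\]
is an open neighbourhood of $e$.

Put $\mu_n=K_n\circ j_{G_n}$. By nondegeneracy there are
$f_n\in C_c(G_n)$ with $0\le f_n\le1$ and
$\|b-\mu_n(f_n)b\|<2^{-n-2}$. Let $g_n=\prod_{k\le n}f_k\circ q_{kn}$.
Then $\mu_n(g_n)=\prod_{k\le n}\mu_k(f_k)$, so
\[
\|b-\mu_n(g_n)b\|<1/4.
\]
The compact sets $C_n=\supp g_n$ satisfy $q_{n,n+1}(C_{n+1})\subset C_n$,
so $C=\varprojlim C_n$ is a compact subset of $G$.

Let $s\in O$. Taking adjoints in the last display, and separately
applying $\alpha_s$ to it, we obtain
\[
\big\|b\alpha_s(b)-b\,\mu_n(g_n\rt_{s_n}g_n)\,\alpha_s(b)\big\|<1/2.
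\]
So $g_n\rt_{s_n}g_n\ne0$, and $C_n\cap C_ns_n^{-1}$ is nonempty for every
$n$. These compact sets form a projective sequence, so there is
$t\in C$ with $ts\in C$. Hence $O$ lies in the compact set $C^{-1}C$.
\end{proof}

\begin{lem}\label{lem:nonzero}
If $I=\N$, $A\ne0$ and every $\delta^n$ is normal, then $(B_n)$ has a
cocone into a nonzero $C^*$-algebra.
\end{lem}

\begin{proof}
Take $H_n$ and $\eps^n$ from Corollary~\ref{cor:dense}. Each $\eps^n$ is
normal, since $A(G_n)|_{H_n}=A(H_n)$. The inclusions $H_n\to G_n$ induce
morphisms from $B_n$ to $A\times_{\eps^n}H_n$ which commute with the
connecting morphisms. So we may replace $G_n$ by $H_n$, and assume that
each $q=q_{n,n+1}$ has dense range.

We first show that $J=J_{n+1,n}$ is injective, by the usual argument with
the dual action (compare \cite{Qui}). Write $J=\pi\times\mu$. Then $\pi$
is injective because $\delta^{n+1}$ is normal. Put
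$W=(\mu\otimes\lambda)(w_{G_n})$, and follow the regular representation
of $B_n$ by $\Ad W^*\circ(\pi\otimes\id)$. The resulting injective
morphism sends $j_A(a)$ to $\pi(a)\otimes1$, and sends $j_{G_n}(f)$ to
multiplication by $y\mapsto\mu(\rt_yf)$. So it sends each $x\in B_n$ to
multiplication by the continuous function
$y\mapsto J(\widehat{\delta^n}_y(x))$. If $J(x)=0$, then by
\eqref{eq:dual} this function vanishes on the dense set $q(G_{n+1})$, and
so $x=0$.

We may now regard the $M(B_n)$ as an increasing sequence of nonzero
$C^*$-algebras with a common unit. Let $S$ be the state space of their
inductive limit. The sets
\[
O_{n,k}=\{\omega\in S:\|\omega|_{B_n}\|>1-1/k\}
\]
are weak* open. They are also dense. Indeed, for $m\ge n$ the canonical
extensions of states of $B_m$ are weak* dense in the state space of
$M(B_m)$; each has norm one on $B_n$, because $J_{mn}$ is nondegenerate;
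and each extends to an element of $S$. Since $S$ is compact, Baire's
theorem gives $\omega\in S$ with $\|\omega|_{B_n}\|=1$ for all $n$.

Let $(\sigma,\HH,\Omega)$ be its GNS representation, and put
$\HH_n=\clsp\sigma(B_n)\HH$. For $m\ge n$, the space $\HH_m$ contains
$\Omega$, is invariant under $M(B_m)$, and lies in $\HH_n$. As $\Omega$ is
cyclic, $\HH_n=\HH$. So the $\sigma|_{B_n}$ form a cocone into
$\KK(\HH)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Theorem~\ref{thm:main} shows that (i) implies (ii), and
Lemma~\ref{lem:Weil} gives the converse. If the $\delta^n$ are normal,
then by Lemma~\ref{lem:nonzero} any direct limit has a morphism to a
nonzero algebra, and so is nonzero.
\end{proof}

\begin{example}\label{eg:Kazhdan}
Without normality, (iii) does not imply (i). Let $\Gamma$ be an infinite
discrete group with property~(T), and let $G_n=\Gamma^n$ with the
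coordinate projections. Then $G=\Gamma^{\N}$ is not locally compact. Let
$A_m=C^*(\Gamma^m)$, and let $p_m\in A_m$ be the Kazhdan projection of the
last factor. The homomorphisms $x\mapsto xp_{m+1}$ from $A_m$ to
$A_{m+1}$ have left inverses, so their inductive limit $A$ is nonzero.
For $m\ge n$ they are equivariant for the coactions
$u(s)\mapsto u(s)\otimes u(s_1,\dots,s_n)$ of $G_n$. So we obtain
compatible coactions $\delta^n$ on $A$.

The restriction of $u\otimes\lambda$ to the $n$th factor of $\Gamma^n$ is
a multiple of the regular representation of $\Gamma$, so
$(\id\otimes\lambda)(\delta^n(p_n))=0$. Hence the map
$j_A:A\to M(B_n)$ annihilates the image of $A_{n-1}$. In any cocone
$(\pi\times\mu_n)$ into $D$ we thus have $\pi=0$, and so $D=0$. Therefore
the zero algebra is a direct limit.
\end{example}

\section{Infinite coverings of skew-products}\label{sec:graphs}

We finish with the situation that motivated \cite{PQS}, using the
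conventions for $k$-graphs and skew-products of \cite{PQR}.

\begin{ntn}\label{ntn:graph}
Let $\Lambda$ be a nonempty row-finite $k$-graph with no sources, and let
$c:\Lambda\to\Gamma$ be a cocycle into a countable discrete group. Let
$N_1\supset N_2\supset\cdots$ be normal subgroups of $\Gamma$, of any
index. Put $G_n=\Gamma/N_n$ and $G=\varprojlim G_n$. Let
$c_n:\Lambda\to G_n$ be the induced cocycles, and put
$\Lambda_n=\Lambda\times_{c_n}G_n$.

By \cite[Theorem~7.1]{PQR}, the formula
$\delta^n(s_\lambda)=s_\lambda\otimes u(c_n(\lambda))$ defines a coaction
of $G_n$ on $C^*(\Lambda)$, and
$s_{(\lambda,g)}\mapsto j_{C^*(\Lambda)}(s_\lambda)j_{G_n}(\chi_{\{g\}})$
defines an isomorphism of $C^*(\Lambda_n)$ onto
$C^*(\Lambda)\times_{\delta^n}G_n$. The $\delta^n$ are compatible, and
these isomorphisms turn $J_{n+1,n}$ into the morphism
\[
\iota_n:C^*(\Lambda_n)\to M(C^*(\Lambda_{n+1})),\qquad
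\iota_n(s_{(\lambda,g)})=\sum_{q_{n,n+1}(h)=g}s_{(\lambda,h)},
\]
where the sum converges strictly.
\end{ntn}

Morphisms of this kind, induced by nonproper maps of topological graphs,
are studied in \cite{GQT}.

\begin{cor}\label{cor:graph}
In the setting of Notation~\ref{ntn:graph}, the sequence
$(C^*(\Lambda_n),\iota_n)$ has a direct limit if and only if
$[N_n:N_{n+1}]<\infty$ for all large $n$. In that case the limit is
$C^*(\Lambda)\times_\delta G$, with $\delta$ as in
Theorem~\ref{thm:main}, and it is isomorphic to a full corner in the
$C^*$-algebra of a $(k+1)$-graph.
\end{cor}

\begin{proof}
The $\delta^n$ all come from the coaction of $\Gamma$ associated to $c$,
so there is a cocone into the nonzero crossed product by that coaction.
If a direct limit exists, it is therefore nonzero, and $G$ is locally
compact by Theorem~\ref{thm:converse}. By Lemma~\ref{lem:topology}(i),
$\ker Q_n$ is then compact for large $n$. Its image under $Q_{n+1}$ is
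the discrete group $N_n/N_{n+1}$, which must be finite.

Conversely, suppose that the indices are eventually finite. Then a tail
of the sequence satisfies (P), and Theorem~\ref{thm:main} identifies
$C^*(\Lambda)\times_\delta G$ with the ordinary inductive limit of that
tail. The coverings $\Lambda_{n+1}\to\Lambda_n$ in the tail have finite
fibres. For any such sequence of coverings of row-finite $k$-graphs with
no sources, the inductive limit of the $C^*$-algebras is a full corner in
the $C^*$-algebra of a $(k+1)$-graph \cite[Section~3]{KPS}.
\end{proof}

\begin{example}
Let $\Lambda$ be the $1$-graph with one vertex and two edges, so that
$C^*(\Lambda)=\mathcal O_2$, and let $c$ send the edges to free
generators of $\Gamma=\mathbb F_2$. If $N_n$ is the preimage of
$\{0\}\times2^n\Z$ under the abelianisation $\Gamma\to\Z^2$, then every
$G_n$ is infinite, and the limit is a crossed product of $\mathcal O_2$
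by a coaction of $\Z\times\Z_2$, where $\Z_2$ denotes the $2$-adic
integers. If instead $(N_n)$ is the lower central series, then every
$N_n/N_{n+1}$ is infinite, and the $C^*(\Lambda_n)$ have no direct limit.
\end{example}

\end{document}
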